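\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\XX}{\mathbb X}
\newcommand{\J}{\mathcal J}
\newcommand{\HF}{\widehat{HF}{}}
\newcommand{\HFV}{\widehat{HFV}{}}
\newcommand{\hC}{\widehat C}
\newcommand{\Sp}{\widetilde{\mathfrak S}}
\newcommand{\p}{\partial}
\newcommand{\NE}{\mathrm{ne}}
\newcommand{\NW}{\mathrm{nw}}
\newcommand{\SE}{\mathrm{se}}
\newcommand{\SW}{\mathrm{sw}}

\begin{document}

\title{Singular link Floer homology from crossing circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Audoux's theorem that link Floer homology over $\Z$ has an
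extension to singular links which categorifies the Vassiliev relation and vanishes in
the presence of a singular loop. We define the extension as a summand of the homology
of an ordinary link, obtained by resolving and encircling every double point.
Invariance and vanishing are then immediate, and the exact triangle is proved by
counting rectangles only.
\end{abstract}

\maketitle

\section*{Introduction}

Link Floer homology $\HF$ \cite{OS04,Ras,OS08} is a bigraded abelian group whose Euler
characteristic is a normalization of the Alexander polynomial. Like every polynomial
invariant $\lambda$, the latter extends to links with rigid transverse double points by
Vassiliev's rule
\begin{equation}\label{eq:Vassiliev}
\lambda(L)=\lambda(L_+)-\lambda(L_-),
\end{equation}
where $L_+$ and $L_-$ are the positive and the negative resolutions of one double point
of $L$. One would like to extend $\HF$ so that \eqref{eq:Vassiliev} comes from an exact
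triangle. If the double point is that of a \emph{singular loop}, i.e.\ of a small curl as
in the first Reidemeister move, then $L_+$ and $L_-$ are isotopic, and the extension
should vanish.

Audoux proved that this can be done when the double points are \emph{oriented}, which
means that the plane tangent to the two branches is given an orientation. Our aim is a
new proof of his result, which we state in detail.

\begin{main}[{\cite[Theorem 1]{Aud}}]\label{main}
There is an isotopy invariant $\HFV$ of oriented singular links with oriented double
points, taking values in isomorphism classes of finitely generated bigraded abelian
groups, such that
\begin{enumerate}
\item[i)] if $L$ has no double point, then $\HFV(L)$ is the link Floer homology $\HF(L)$
with $\Z$ coefficients;
\item[ii)] for every double point of $L$, there is a long exact sequence
\[
\cdots\to\HFV_i^j(L)\to\HFV_i^j(L_+)\to\HFV_i^j(L_-)\to\HFV_{i-1}^j(L)\to\cdots,
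\]
where $i$ is the Maslov and $j$ the Alexander grading; in particular the graded Euler
characteristic satisfies \eqref{eq:Vassiliev};
\item[iii)] if $L$ has a singular loop, then $\HFV(L)=0$.
\end{enumerate}
\end{main}

Following a proposal of Shirokova \cite{Shi}, Audoux builds an iterated mapping cone. His
proof requires singular grids and a complete set of moves for them, a differential
counting polygons with up to eight corners, six invariance statements and, for iii), a
splitting into 35 acyclic subcomplexes listed in \cite{These}. A later draft
\cite{Draft} announces a geometric construction, together with the vanishing for
singular connected sums. A different extension, with a different triangle, is due to
Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS09}.

Here we replace $L$ by an ordinary link $L^*$, with one extra circle for each double
point, and we keep the part of $\HF(L^*)$ where all the extra circles have Alexander
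grading $1$. No new invariance proof is needed. Point iii) holds because the circle of
a singular loop is split. Point ii) becomes a statement about a single crossing of an
ordinary link, so that no cube of resolutions appears.

The definition was suggested by Juh\'asz's description of extremal gradings by surface
decompositions \cite{Juh} and by Zibrowius's curves for tangles \cite{Zib}, though we use
neither. The square of complexes in Section \ref{ssec:change} is a variant of the one
used by Ozsv\'ath and Szab\'o for the skein exact sequence \cite{OS07}, see also
\cite[Chapter 9]{OSS15}. Theorem \ref{main} is an existence statement. We expect the
groups defined below to agree with those of \cite{Aud}, up to conventions, but we
neither prove nor use this.

\medskip

We now recall the combinatorial description of $\HF$ \cite{MOS,MOST}. A \emph{grid} $G$
of size $n$ is an $n\times n$ array of squares with one $O$ and one $X$ in each row and
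in each column. These \emph{decorations} form two sets $\OO$ and $\XX$. The associated
link runs horizontally from $O$ to $X$ and vertically from $X$ to $O$, with the vertical
strands on top. We glue the opposite sides of $G$ to get a torus. A \emph{generator} is a
set of $n$ lattice points, one on each horizontal and each vertical circle. A
\emph{rectangle} from $x$ to $y$ is an embedded rectangle whose lower left and upper
right corners are in $x$, and such that $y$ is obtained from $x$ by replacing these two
corners with the other two. All rectangles are required to be empty, i.e.\ to have no
point of $x$ in their interior.

We take the signs from Gallais \cite{Gal}. The symmetric group $\mathfrak S_n$ has a
central extension $\Sp_n$ by $\{\pm1\}$, presented by lifts $\tau_{ij}=-\tau_{ji}$ of the
transpositions and, for distinct $i,j,k,l$, the relations
\[
\tau_{ij}^2=-1,\qquad \tau_{ij}\tau_{kl}=-\tau_{kl}\tau_{ij},\qquad
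\tau_{ij}\tau_{jk}\tau_{ij}=\tau_{jk}\tau_{ij}\tau_{jk}=\tau_{ik}.
\]
Generators are graphs of permutations. We view the free module which they span as spanned
by $\Sp_n$, the two lifts of a generator being opposite. A rectangle with left side on
the $i$th vertical circle and right side on the $j$th sends $x$ to $x\tau_{ij}$.

Give each square $s$ a weight $w(s)$ in a commutative ring, and give a rectangle the
product of the weights of its squares. Let $\p_w$ be the weighted sum of all rectangles.
Then
\begin{equation}\label{eq:square}
\p_w^2=\sum_{\text{rows }\rho}\ \prod_{s\in\rho}w(s)
-\sum_{\text{columns }\gamma}\ \prod_{s\in\gamma}w(s).
\end{equation}
This is the content of the usual proof that $\p^2=0$ (\cite[Proposition 2.8]{MOST},
\cite[Section 3]{Gal}). Juxtapositions of two rectangles cancel in pairs which cover the
same squares with the same multiplicities, except that each row occurs once, with sign
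$\tau_{ij}\tau_{ji}=1$, and each column once, with sign $\tau_{ij}^2=-1$.

Choose one $O$ on each component and call it \emph{blocked}. The \emph{standard weights}
are $0$ for an $X$, $1$ for an undecorated square, and $U_O$ for $O\in\OO$, where $U_O$ is
zero if $O$ is blocked and an indeterminate otherwise. They define a chain complex
$\hC(G)$ over the ring of integer polynomials in these indeterminates.

For $a,b\in\R^2$, write $a<b$ if both coordinates of $a$ are smaller than those of $b$.
Set $\J(a,b)=\frac12$ if $a<b$ or $b<a$, set $\J(a,b)=0$ otherwise, and extend bilinearly
to formal sums. Draw the generators in $[0,n)^2$ and the decorations at the centers of
their squares. For $S=\OO$ or $\XX$, put $M_S(x)=\J(x-S,x-S)+1$. The \emph{Maslov grading}
is $M=M_\OO$. A component $\kappa$, with decorations $\OO_\kappa$ and $\XX_\kappa$, has
its own grading
\[
A_\kappa(x)=\J\big(x-\tfrac12(\XX+\OO),\,\XX_\kappa-\OO_\kappa\big)
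-\tfrac12(\#\OO_\kappa-1).
\]
If there are $\ell$ components, the \emph{Alexander grading} is
\[
A=\sum_\kappa A_\kappa=\tfrac12(M_\OO-M_\XX)-\tfrac12(n-\ell).
\]
For $O\in\OO_\kappa$, the variable $U_O$ lowers $M$ by $2$ and $A_\kappa$ by $1$. A
rectangle, multiplied by the variables of the $O$'s it contains, lowers $M$ by $1$ and
$A_\kappa$ by the number of elements of $\XX_\kappa$ it contains
\cite[Section 2.2]{MOST}. We write $[a]$ and $\{a\}$ for the shifts which raise $M$ and
$A$ by $a$.

Apart from these formulas, the only result we use is the invariance of ordinary link
Floer homology (\cite[Theorem 1.2]{MOST}, \cite{Gal}): \emph{the homology $\HF$ of
$\hC(G)$ is a finitely generated abelian group which, with its gradings $M$ and
$(A_\kappa)_\kappa$, depends up to isomorphism only on the oriented link with labelled
components.}

\medskip

In Section \ref{sec:grids} we define $L^*$ and draw it on a grid. In Section
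\ref{sec:homology} we define $\HFV$ and establish the triangle for one crossing. Theorem
\ref{main} is deduced in Section \ref{sec:properties}, and Section \ref{sec:example}
contains an example.

\section{Grid description for crossing circles}\label{sec:grids}

\subsection{Augmented links}

Let $p$ be an oriented double point of an oriented singular link $L\subset\R^3$. We order
the two branches at $p$ so that their unit tangent vectors $(v_1,v_2)$ form a positive
basis of the plane they span. The \emph{crossing circle} $C_p$ is the oriented boundary
of a small round disc centered at $p$ with normal vector $v_1-v_2$. The first branch
crosses this disc positively and the second one negatively.

The \emph{augmented link} $L^*$ is obtained by adding all the circles $C_p$ and then
resolving each $p$ positively, in a ball much smaller than $C_p$. This resolution pushes
the first branch in the direction $v_1\times v_2$. During an isotopy of $L$, the points
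$p$ and the ordered pairs $(v_1,v_2)$ move continuously, and the sizes can be taken
uniformly small. Hence the isotopy class of $L^*$, with its distinguished components
$C_p$, depends only on the isotopy class of $L$ with its oriented double points.

\subsection{Grids near a double point}\label{ssec:grids}

Let $K$ be a singular link with a single oriented double point $p$, and let $C=C_p$, so
that $K^*=K_+\cup C$. Consider the following patterns.
\begin{equation}\label{eq:patterns}
\renewcommand{\arraystretch}{1.3}
G_+:\ 
\begin{array}{r|c|c|}\cline{2-3}
\scriptstyle4&   &O_4\\\cline{2-3}
\scriptstyle3&X_3&   \\\cline{2-3}
\scriptstyle2&   &X_2\\\cline{2-3}
\scriptstyle1&O_1&   \\\cline{2-3}
\end{array}
\qquad
G_-:\ 
\begin{array}{r|c|c|}\cline{2-3}
\scriptstyle4&O_4&   \\\cline{2-3}
\scriptstyle3&   &X_3\\\cline{2-3}
\scriptstyle2&X_2&   \\\cline{2-3}
\scriptstyle1&   &O_1\\\cline{2-3}
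\end{array}
\qquad
B^*:\ 
\begin{array}{|c|c|c|c|}\hline
O&   &   &X\\\hline
 &   &X_2& \\\hline
 &O_1&   & \\\hline
X&   &   &O\\\hline
\end{array}
\end{equation}

\begin{prop}\label{prop:grids}
The links $K_\pm$ have grids $G_\pm$ whose upper right corners are as in
\eqref{eq:patterns} and which agree elsewhere. Let $B$ be the $2\times2$ block of $G_+$
containing $O_1$ and $X_2$. Insert a new row or column along each side of $B$, so that
$B$ becomes the block $B^*$. The resulting grid $G^*$ represents $K^*$.
\end{prop}

\begin{proof}
Isotope $K$ so that, near $p$, it lies in the projection plane, with the first branch
heading south and the second heading east. Drag $p$ to the upper right of the diagram.
We arrange that the first branch arrives from the left at height $3$ and goes back at
height $1$, that the second arrives at height $2$ and goes back at height $4$, and that
further left these four strands turn down to join the rest of the diagram. Now put the
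rest in grid position in the usual way. In $G_+$ the first branch passes over the second,
which makes a positive crossing, and in $G_-$ it passes under.

Tilt the disc bounded by $C$, keeping it transverse to both branches, until its normal
points almost straight away from the viewer. Then $C$ projects to a clockwise circle. It
passes over the strands leading to heights $1$ and $2$, and under those leading to
heights $3$ and $4$. This is the component drawn by the four corners of $B^*$.
\end{proof}

We number the top four rows of $G_\pm$ as in \eqref{eq:patterns}, call $O_i$ and $X_i$
the decorations of row $i$, and put $U_i=U_{O_i}$. Thus $X_1,O_2,O_3,X_4$ lie to the left
of the pattern. We block $O_4$ and none of $O_1,O_2,O_3$. This is possible because $O_2$
is on the component of $O_4$, while $O_1$ and $O_3$ are on the component of the $O$ lying
below $X_1$. So
\[
U_4=0,\qquad\text{and }U_1,U_2,U_3\text{ are indeterminates of the ground ring }R.
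\]
In $G^*$ we block, in addition, one $O$ of $C$.

\begin{lemma}\label{lem:AC}
In any grid, let $C$ be a component drawn as the boundary of a planar square, with $X$'s
at the lower left and upper right corners. If $C$ encloses $m$ other decorations, then
\[
A_C(x)=\#\{\text{points of $x$ enclosed by $C$}\}-\tfrac m2-1.
\]
\end{lemma}

\begin{proof}
If $a$ is a lattice point or a decoration of another component, then
$\J(a,\XX_C-\OO_C)$ is $1$ when $C$ encloses $a$, and $0$ otherwise. Moreover
$\J(\XX_C+\OO_C,\XX_C-\OO_C)=1$ and $\#\OO_C=2$.
\end{proof}

\section{Singular link Floer homology}\label{sec:homology}

\subsection{Definition}

\begin{defi}
Let $L$ be an oriented singular link with $k$ oriented double points. We define $\HFV(L)$
as the summand of $\HF(L^*)[-k]\{-k\}$ on which $A_{C_p}=1$ for every double point $p$.
It is bigraded by $M$ and $A$; the shifts do not affect the $A_{C_p}$.
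\end{defi}

Since $L^*$ is determined by $L$, this is a finitely generated invariant of $L$. It
satisfies point i) of Theorem \ref{main} by definition.

\subsection{Statement}

We return to the link $K$ and to the notation of Section \ref{ssec:grids}. A grading
$A_\kappa$ is \emph{remote} if $\kappa$ is a component of $K$ which avoids $p$. In the
rest of this section, ``graded'' refers to $M$, $A$ and all the remote gradings.

\begin{theo}\label{theo:triangle}
Let $W$ be the summand of $\hC(G^*)$ on which $A_C=1$. There is a short exact sequence of
graded complexes
\[
0\longrightarrow\hC(G_-)[-1]\longrightarrow T\longrightarrow\hC(G_+)\longrightarrow0
\]
and a graded isomorphism $H_*(T)\cong H_*(W)[-1]\{-1\}$.
\end{theo}

We shall compare $W$ and $T$ with one smaller complex. Let $\beta$ be the vertical circle
between the last two columns of $G_\pm$, and let $c,d,e$ be its lattice points at the top
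of rows $1,2,3$ respectively. Thus $c$ is the center of $B$. The complexes $\hC(G_\pm)$
have the same underlying free $R$--module $V$. For $a\in\{c,d,e\}$ we write
\[
V=V_a\oplus V_a',
\]
where $V_a$ is spanned by the generators containing $a$ and $V'_a$ by the others. We
denote by $\pi_a$ the projection onto $V_a$.

A rectangle between two generators of $V_a$ avoids the four squares around $a$. It has no
side on $\beta$, so in each row it contains both or neither of the last two squares. Its
weight is therefore the same in $G_+$ and in $G_-$. These rectangles make $V_a$ a complex,
as one sees from \eqref{eq:square} after giving weight $0$ to the four squares. We set
\[
E=V_c/(U_1,U_2)V_c,
\]
with the gradings of $G_+$. Theorem \ref{theo:triangle} follows from Propositions
\ref{prop:top} and \ref{prop:cone} below.

\subsection{The top summand}

\begin{prop}\label{prop:top}
There is a graded isomorphism $H_*(W)\cong H_*(E)[2]\{2\}$.
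\end{prop}

\begin{proof}
Call \emph{inner} the six circles and the nine lattice points which meet the interior of
$B^*$. By Lemma \ref{lem:AC}, a generator has $A_C\leq1$, with equality exactly when it
has three inner points. Since the variable of $C$ lowers $A_C$, these generators form a
basis of $W$ over $R$. The inner points form a permutation $s\in\mathfrak S_3$, which we
write by listing their heights from left to right. The other points, together with $c$,
form a generator of $V_c$. Hence $W=\bigoplus_sW_s$, where each $W_s$ is a copy of the
module $V_c$. A rectangle between generators of $W$ has either no inner corner or four.

\emph{Rectangles with no inner corner.} They avoid $B^*$, and they correspond to the
rectangles of $V_c$, with the same weights. The signs correspond too. Indeed, the
$\tau_{ij}$ of the non-inner circles of $G^*$ generate a copy of $\Sp_{n-1}$, where $n$ is
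the size of $G_+$, and so do those of the circles of $G_+$ other than $\beta$. Fix a lift
$x_0$ of a generator of $V_c$ and a lift $x_s$ of its copy in $W_s$. Then
$x_0g\mapsto x_sg$, for $g\in\Sp_{n-1}$, is an isomorphism of complexes $V_c\to W_s$.

\emph{Rectangles with four inner corners.} The inner circles cut the torus into nine
cells. Their weights are as follows, where $l$ and $r$ are the columns of $O_1$ and $X_2$,
and $*$ stands for the union of the remaining rows or columns:
\[
\begin{array}{c|ccc}
 &l&r&*\\\hline
{*}&0&U_4=0&0\\
2&1&0&U_2\\
1&U_1&1&0
\end{array}
\]
So seven rectangles have non-zero weight. The cells $(l,1)$, $(r,1)$, $(l,2)$ and $(*,2)$
give
\[
W_{123}\xrightarrow{U_1}W_{213},\quad W_{312}\xrightarrow{1}W_{321},\quad
W_{231}\xrightarrow{1}W_{321},\quad W_{312}\xrightarrow{U_2}W_{213},
\]
and the unions $(l,1)\cup(r,1)$, $(l,1)\cup(l,2)$ and $(*,2)\cup(l,2)$ give
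\[
W_{132}\xrightarrow{U_1}W_{231},\quad W_{132}\xrightarrow{U_1}W_{312},\quad
W_{132}\xrightarrow{U_2}W_{123}.
\]
Each arrow is its label times an isomorphism of modules. Therefore
$W_{231}\oplus W_{321}$ is an acyclic subcomplex, and the quotient is
\[
\begin{CD}
W_{132}@>{U_1}>>W_{312}\\
@V{U_2}VV @VV{U_2}V\\
W_{123}@>{U_1}>>W_{213}.
\end{CD}
\]
The cone of an injective map is quasi-isomorphic to its cokernel. Applying this to $U_1$
and then to $U_2$, we see that $W$ is quasi-isomorphic to $W_{213}/(U_1,U_2)\cong E$.

\emph{Gradings.} Let $x\in V_c$ correspond to $x^*\in W_{213}$. Let $\mu$ be the part of
the formal sum $x-\OO$ interior to $B$, and let $\mu^*$ be its analogue for $x^*$ and
$B^*$. In both, the coefficients add up to zero. This remains true if we keep only the
points strictly above $O_2$, or only those strictly to the left of $O_4$. Every other
point of the sum lying outside the interior of the block is comparable, for $<$, with all
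or none of the interior points. Hence the cross terms in $M_\OO$ vanish, and
\[
M_\OO(x^*)-M_\OO(x)=\J(\mu^*,\mu^*)-\J(\mu,\mu)=(2-1+0)-(-1)=2.
\]
The three terms in the bracket count the comparable pairs made of two lattice points, of
a lattice point and a decoration, and of two decorations. The same argument, with $X_1$
and $X_3$ in place of $O_2$ and $O_4$, gives
\[
M_\XX(x^*)-M_\XX(x)=(2-9+3)-(-1)=-3.
\]
As $n-\ell$ increases by $1$, both $M$ and $A$ increase by $2$. The remote gradings do not
change, because their decorations avoid the rows and columns of the blocks, and the
coefficients of $x-\frac12(\XX+\OO)$ add up to zero inside either block.
\end{proof}

\subsection{The crossing change}\label{ssec:change}

\begin{prop}\label{prop:cone}
There is a short exact sequence as in Theorem \ref{theo:triangle} and a graded
isomorphism $H_*(T)\cong H_*(E)[1]\{1\}$.
\end{prop}

We construct $T$, prove two lemmas about it, and conclude.

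\subsubsection{A square of complexes}

In $G_\pm$, give the four squares around $d$ independent indeterminate weights, and keep
the standard weights elsewhere. Let $\p_\pm$ be the constant term of $\p_w$ in these four
indeterminates. Let $\NE_\pm,\NW_\pm,\SW_\pm,\SE_\pm$ be the coefficients of the linear
terms, named after the position of the square with respect to $d$. For instance,
$\NE_\pm$ counts the rectangles whose lower left corner is $d$.

The maps $\p_\pm$ preserve $V_d$ and $V_d'$, and they agree on $V_d$. The maps $\NE_\pm$
and $\SW_\pm$ send $V_d$ to $V_d'$ and vanish on $V_d'$. The maps $\NW_\pm$ and $\SE_\pm$
send $V_d'$ to $V_d$ and vanish on $V_d$. The higher terms of $\p_w$ vanish on $V_d$. The
differentials of $\hC(G_+)$ and $\hC(G_-)$ are
\[
\p_++\NE_++\SW_+\qquad\text{and}\qquad\p_-+\NW_-+\SE_-.
\]
The constant and linear terms of \eqref{eq:square} say that $\p_\pm^2=0$ and that $\p_\pm$
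anticommutes with the four maps having the same subscript. The quadratic terms given by
row $3$ and by the column of $O_1$ say that
\begin{equation}\label{eq:relations}
\NW_+\NE_+=\NW_-\NE_-=U_3,\qquad \NW_+\SW_+=\SE_-\NE_-=-U_1\qquad\text{on }V_d.
\end{equation}
So the following square anticommutes, and we let $T$ be its total complex:
\[
\begin{CD}
(V_d,\p_\pm)@>{\NE_++\SW_+}>>(V_d',\p_+)\\
@V{\NE_-}VV @VV{\NW_+}V\\
(V_d',\p_-)@>{-\NW_--\SE_-}>>(V_d,\p_\pm).
\end{CD}
\]
The bottom row is a subcomplex, isomorphic to $\hC(G_-)$ by a change of sign on $V_d$. The
quotient is the top row $\hC(G_+)$. We grade these rows as $\hC(G_-)[-1]$ and $\hC(G_+)$.

Let us check that the vertical arrows have $(M,A)$--degree $(-1,0)$. For a generator of
$V_d$, the only relative positions which differ in the two grids are given by the chain
$O_1<d<O_4$ in $G_+$ and the chain $X_2<d<X_3$ in $G_-$. They contribute $-1$ to $M_\OO$
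and to $M_\XX$ respectively. So on $V_d$, both $M$ and $A$ are smaller by one in $G_+$
than in $G_-$. The rectangles of $\NE_-$ and $\NW_+$ contain $X_3$ and no other $X$, so
they have degree $(-1,-1)$ in their own grid, and degree $(-1,0)$ in $T$. The remote
gradings are the same in both grids, and all the maps of this subsection preserve them.
This gives the short exact sequence.

\subsubsection{The columns}

The columns of the square are the complexes
\[
P=(V,\ \p_P=\p_-+\NE_-)\qquad\text{and}\qquad Q=(V,\ \p_Q=\p_++\NW_+),
\]
graded as in $T$. Thus $T$ is the cone of
\[
\phi=(\NE_+-\NW_-)+(\SW_+-\SE_-)\colon P\to Q,
\]
that is, $P\oplus Q$ with the differential $(x,y)\mapsto(\p_Px,\phi x+\p_Qy)$. For a map
$\theta\colon P\to Q$, put $[\p,\theta]=\p_Q\theta-\theta\p_P$. This map anticommutes
with the differentials.

\begin{lemma}\label{lem:homotopy}
The map $\pi_c\colon P\to Q$ has degree zero, and $[\p,\pi_c]=U_1\psi$ for a map $\psi$ of
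degree $(1,1)$. Moreover $\phi=U_2\psi+[\p,\theta]$ for a map $\theta$ of degree zero.
\end{lemma}

\begin{proof}
By \eqref{eq:relations} and the anticommutation relations,
\begin{equation}\label{eq:commutators}
[\p,\NE_+\NW_-]=-U_3(\NE_+-\NW_-),\qquad [\p,\SW_+\SE_-]=U_1(\SW_+-\SE_-).
\end{equation}

A rectangle of $\NW_-$ or $\NE_+$ of height at least two contains $O_4$, so it has weight
zero. A rectangle of $\NW_-$ of height one starts from a generator containing $e$, and
each such generator has exactly one. The rectangle of $\NE_+$ of height one which follows
it covers the rest of row $3$. It leads back to the initial generator, with total sign
$\tau_{ij}\tau_{ji}=1$. The same holds for $\SE_-$ and $\SW_+$, with $c$ and row $2$ in
place of $e$ and row $3$, except that the taller rectangles now contain $O_1$. Hence, for
some map $\sigma$,
\[
\NE_+\NW_-=U_3\pi_e,\qquad \SW_+\SE_-=U_2\pi_c+U_1\sigma.
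\]
As maps from $P$ to $Q$, both left-hand sides have degree $(-2,-1)$, since the identity
from the lower copy of $V_d$ to the upper one has degree $(0,-1)$. So $\pi_e$, $\pi_c$ and
$\sigma$ have degree zero.

Substituting in \eqref{eq:commutators} and cancelling $U_3$, we get
\[
\NE_+-\NW_-=-[\p,\pi_e],\qquad U_1(\SW_+-\SE_-)=U_2[\p,\pi_c]+U_1[\p,\sigma].
\]
Since $V$ is free over $R$, the second equation shows that $U_1$ divides $[\p,\pi_c]$.
Dividing it by $U_1$ and adding the first gives the result, with $\theta=\sigma-\pi_e$.
\end{proof}

\begin{lemma}\label{lem:quasi}
The projection $P\to V_c/U_1V_c$ is a quasi-isomorphism, and $\psi$ induces an
isomorphism in homology.
\end{lemma}

\begin{proof}
We claim that
\[
P_0=U_1V_c\oplus V_c'\subset P\qquad\text{and}\qquad Q_0=V_c\oplus U_1V_c'\subset Q
\]
are contractible subcomplexes. A rectangle from $V_c'$ to $V_c$ contains the square to the
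north-west or to the south-east of $c$, and these have weights $0$ and $U_1$ in $P$. A
rectangle from $V_c$ to $V_c'$ contains the square to the north-east or to the south-west
of $c$, and these have weights $0$ and $U_1$ in $Q$. So $P_0$ and $Q_0$ are subcomplexes.

In $P$, give an indeterminate weight $w$ to the square on the right of the segment
$[c,d]$. The differential becomes $\p_P+wH$. Only the column of $O_1$ contributes to
\eqref{eq:square}, so $\p_PH+H\p_P=-U_1$. The left side of a rectangle of $H$ contains
$[c,d]$. Either $c$ is its lower left corner, and it goes from $V_c$ to $V_c'$, or it
contains $O_1$ and goes from $V_c'$ to $V_c'$. Hence $H(P_0)\subset U_1P_0$, and $-H/U_1$
contracts $P_0$.

In $Q$, use the square on the left of $[c,d]$ instead. Again $\p_QH+H\p_Q=-U_1$. Now the
right side of a rectangle of $H$ contains $[c,d]$. Either $c$ is its lower right corner,
and it goes from $V_c'$ to $V_c$, or it contains $O_1$ and goes from $V_c'$ to $V_c'$.
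Hence $H(Q_0)\subset U_1Q_0$, and the claim is proved.

Since $P/P_0=V_c/U_1V_c$ as complexes, the first assertion follows. The claim also shows
that the connecting homomorphism $\delta$ of
\[
0\longrightarrow Q\xrightarrow{\ U_1\ }Q_0\longrightarrow V_c/U_1V_c\longrightarrow0
\]
is an isomorphism. If $z$ is a cycle of $P$, its projection to $V_c/U_1V_c$ lifts to
$\pi_cz\in Q_0$, and $\p_Q\pi_cz=U_1\psi z$. So in homology, $\psi$ is the projection
followed by $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
By Lemma \ref{lem:homotopy}, the map $(x,y)\mapsto(x,y+\theta x)$ is a graded isomorphism
from $T$ to the cone of $U_2\psi$. By Lemma \ref{lem:quasi}, the map
$(x,y)\mapsto(x,\psi y)$ is a quasi-isomorphism to this cone from the cone of
\[
U_2\colon(P,\p_P)\longrightarrow(P,-\p_P)[1]\{1\}.
\]
By the same lemma, we may replace $P$ here with $V_c/U_1V_c$. On the latter, $U_2$ is
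injective with cokernel $E$.
\end{proof}

\section{Algebraic properties}\label{sec:properties}

We now finish the proof of Theorem \ref{main}.

\subsection{Exact triangle}

Let $p$ be one of the $k$ double points of $L$. Let $K$ be obtained from $L$ by adding
$C_q$ and resolving $q$ positively, for every double point $q\neq p$. Then
\[
K_+=(L_+)^*,\qquad K_-=(L_-)^*,\qquad K^*=L^*,
\]
and the gradings $A_{C_q}$ are remote. In Theorem \ref{theo:triangle}, keep the summands
on which they are all equal to $1$, and shift by $[1-k]\{1-k\}$. The three terms of the
short exact sequence then have homologies $\HFV(L_-)[-1]$, $\HFV(L)$ and $\HFV(L_+)$. The
associated long exact sequence is point ii).

\subsection{Acyclicity}

We say that $L$ is a \emph{singular connected sum} if some embedded sphere meets $L$ only
at a double point, and is transverse there to both branches. A link with a singular loop
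is of this kind: take a sphere enclosing the loop. So point iii) is a special case of the
following statement, which is the analogue of \cite[Conjecture 1]{Aud} and of the result
of \cite{Draft}.

\begin{prop}
If $L$ is a singular connected sum, then $\HFV(L)=0$.
\end{prop}

\begin{proof}
Let $p$ be the double point on the sphere. As the sphere separates, the two branches
cross it in opposite directions. We can therefore deform it near $p$ so that it contains
the small disc bounded by $C_p$. The complementary disc of the sphere misses the rest of
$L^*$, so $C_p$ is a split unknot. Thus $L^*$ has a grid in which $C_p$ fills a
$2\times2$ block, with $X$'s at the lower left and upper right. It encloses one lattice
point and no decoration. By Lemma \ref{lem:AC}, $A_{C_p}\leq0$ on the whole complex.
\end{proof}

\section{A computation}\label{sec:example}

We illustrate the normalization with $\Z/2\Z$ coefficients, recording $M$ by $t$ and $A$
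by $q$. Let $L$ consist of two circles which meet in one double point and have one
negative crossing. Then $L_+$ is the unlink, $L_-$ is the negative Hopf link, and $L^*$ is
the connected sum along $C$ of a positive and a negative Hopf link. For these two Hopf
links, the top summands $A_C=\frac12$ have Poincar\'e polynomials $q+t^{-1}$ and $tq+1$.
The multigraded homology of a connected sum is the tensor product of those of the
summands \cite{OS08}, so $\HFV(L)$ has Poincar\'e polynomial
\[
t^{-1}q^{-1}(q+t^{-1})(tq+1)=q+2t^{-1}+t^{-2}q^{-1}.
\]
Those of $L_+$ and $L_-$ are $1+t^{-1}$ and $tq+2+t^{-1}q^{-1}$. This agrees with point
ii), the map $\HFV(L_+)\to\HFV(L_-)$ having rank one.

\end{document}
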